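\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sd}{\mathsf{d}}
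\newcommand{\sn}{\mathsf{n}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sign}}

\title{Chaos at onset for the Nikolaevskiy equation and for Turing instabilities with an odd conserved quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional parabolic systems in which a Turing instability is coupled to a conserved quantity that changes sign under reflection.
The standard example is the Nikolaevskiy equation, for which simulations have indicated since 1996 that the ground state gives way directly to chaos.
First, we prove that for every small value $r>0$ of the bifurcation parameter and every sufficiently large spatial period there is a topological horseshoe with amplitude of order $r^{3/4}$ and entropy at least of order $r$.
Second, we show that, among reflection symmetric solutions, asymptotically stable Lorenz attractors occur for open sets of parameters which accumulate at $r=0$.
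Both results rest on a three-dimensional center manifold whose spectral gap closes at onset.
We control the size of this manifold by weighting the pattern and the conserved variable with different powers of $r$.
The first result needs no computer assistance.
\end{abstract}

\section{Introduction}

In most pattern forming systems the first instability of a homogeneous ground state produces a simple state.
If the instability is stationary and occurs at a nonzero wave number, the dynamics near onset is described by the real Ginzburg-Landau equation, which is a gradient system.
Irregular time dependence then appears only after further bifurcations.

A conservation law adds neutral modes near the wave number $k=0$, and their effect depends on how the conserved density behaves under spatial reflection.
An even density, such as a mass, leads to the amplitude system of \cite{MC00a}.
Hilder \cite{Hil20} constructed modulating fronts in this situation.
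An odd density, such as a momentum or the gradient of a phase, advects the pattern \cite{CF85}.
The prototype for this case is the Nikolaevskiy equation \cite{BN93},
\begin{align}\label{eq:Nik}
	\partial_t u + u\partial_x u = -\partial_x^2\left[r-(1+\partial_x^2)^2\right]u .
\end{align}
For $r<0$ all periodic solutions with mean zero decay.
For small $r>0$, Tribelsky and Velarde \cite{TV96} found that all periodic patterns are unstable.
On the basis of simulations, Tribelsky and Tsuboi \cite{TT96} proposed that chaos sets in immediately at $r=0$.
Matthews and Cox \cite{MC00b} attributed this behavior to the symmetry class of \eqref{eq:Nik}.
They derived amplitude equations according to which the chaotic state has amplitude $r^{3/4}$, length scale $r^{-1/2}$ and time scale $r^{-1}$.
Further numerical evidence is given in \cite{XTGT00,Tan05,WP09}.
To our knowledge, however, it has not been proved that \eqref{eq:Nik} is chaotic for any value of $r$.

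Rigorous results on chaos in dissipative PDEs include the computer assisted proof for the Kuramoto-Sivashinsky equation at a fixed parameter value \cite{WZ20}, the construction for Ginzburg-Landau equations in \cite{TZ10}, and constructions for fluid equations with suitably chosen sources or forces \cite{Vak19,NS26}.
Singular hyperbolic attractors in a finite-mode model of convection with a mean flow are studied in \cite{NH05}.
None of these results decides whether the threshold of chaos coincides with the threshold of a stationary instability.
In this paper we show that it does, for \eqref{eq:Nik} and for generic systems with the same structure.

\subsection{The problem and main result}

We consider systems of the form
\begin{align}\label{eq:sys}
	\partial_t u = \Lambda(\partial_x)u + F(r,u,\partial_x u,\dots,\partial_x^{2q-1}u), \qquad u(t,x)\in\R^J .
\end{align}
Here $q\geq1$, and $\Lambda$ is a diagonal matrix of even real polynomials $\Lambda_j$ of degree at least $2q$ with $\Lambda_j(ik)\to-\infty$ for $k\to\infty$.
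The function $F$ is real analytic near the origin and $F(r,0)=0$.
We split the right-hand side into its linear part $\cL_r u$, with symbol $\hat\cL_r(k)$, and the remainder $\cN_r(u)$.
Our hypotheses are as follows.
\begin{itemize}
	\item[(H1)] There is a real matrix $S$ with $S^2=I$ such that $u(x)\mapsto Su(-x)$ is a symmetry of \eqref{eq:sys}.
	\item[(H2)] There is a real row vector $\psi\neq0$ with $\psi S=-\psi$, $\psi\hat\cL_r(0)=0$ and $\psi\cN_r(u)=\partial_x G_r(u)$.
	Here $G$ is an analytic function of the same arguments as $F$ which vanishes to second order in $u$.
	\item[(H3)] All eigenvalues of $\hat\cL_0(k)$, $k\in\R$, have negative real part, except for an algebraically simple eigenvalue $0$ at $k=0$ and at $k=\pm1$.
	The continuations of these eigenvalues satisfy, with $\sigma,D>0$,
	\begin{align*}
		\lambda_0(k,r)=-\sigma k^2+\cO(k^4+|r|k^2),\qquad
		\lambda_1(k,r)=r-D(k-1)^2+\cO(|k-1|^3+|r||k-1|+r^2).
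	\end{align*}
	\item[(H4)] The coupling coefficients $c_1,c_2$ in \eqref{eq:c1}--\eqref{eq:c2} are nonzero, and $2\sigma/D\notin\{4,9,16,\dots\}$.
\end{itemize}
The phase space $H_L$ consists of the real $2L$-periodic functions in $H^{2q+1}_{\mathrm{loc}}$ with $u(x)=Su(-x)$.
For \eqref{eq:Nik} we have $S=-1$, so that $H_L$ describes the boundary value problem $u=\partial_x^2u=\partial_x^4u=0$ at $x=0$ and $x=L$.
By a \emph{topological horseshoe} we mean a compact invariant set of entire solutions which has a return map that factors onto the full shift on two symbols.

\begin{theorem}\label{thm:chaos}
	Assume (H1)--(H4).
	There exist $r_0,c,C>0$ such that the following holds for every $r\in(0,r_0)$.
	For every $L\geq C/r$, and also for some $L\in[cr^{-1/2},Cr^{-1/2}]$, the system \eqref{eq:sys} has a topological horseshoe in $H_L$.
	Its return times lie in $[c/r,C/r]$, its topological entropy is at least $cr$, and its elements satisfy
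	\begin{align*}
		cr^{3/4}\leq\|u\|_{L^\infty}\leq Cr^{3/4}.
	\end{align*}
\end{theorem}

The second result provides chaotic sets which attract an open set of initial data.
It involves the Landau coefficient $g$ of the periodic equilibria, see Lemma \ref{lem:rolls}.

\begin{theorem}\label{thm:attractor}
	Assume (H1)--(H4), $\sigma<2D$ and $g>0$.
	There is a sequence $(r_N,L_N)$ with $L_N/N\to\pi$ and $r_NL_N^2\to\pi^2(D+2\sigma)/4$ such that the following holds for all $(r,L)$ in a neighbourhood of $(r_N,L_N)$.
	The system \eqref{eq:sys} has a three-dimensional locally invariant manifold in $H_L$ on which the flow has a Lorenz attractor.
	This attractor is asymptotically stable in $H_L$, and every solution starting near it converges exponentially to a solution on the manifold.
\end{theorem}

For \eqref{eq:Nik} we have $D=4$, $\sigma=c_1=c_2=1$ and $g=1/36$, see Appendix \ref{app:examples}.
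Hence we obtain the following.

\begin{cor}
	The conclusions of Theorems \ref{thm:chaos} and \ref{thm:attractor} hold for the Nikolaevskiy equation.
	In particular, for every small $r>0$ it has positive topological entropy on all sufficiently long periodic domains.
\end{cor}

\begin{rem}
	Theorem \ref{thm:chaos} does not depend on the sign of $g$, and its scales are those predicted in \cite{MC00b}.
	Its proof is analytic.
	Theorem \ref{thm:attractor} uses a published computer assisted result on an ODE \cite{CTZ18}.
	We do not prove that the entropy grows in proportion to $L$, nor that the attractors are stable against perturbations which break the reflection symmetry, see Section \ref{sec:discussion}.
\end{rem}

We now explain the strategy.
Let $r$ be of order $\eps^2$ and $L=\pi/\eps$.
As $\eps\to0$, an unbounded number of eigenvalues collapses onto the origin, so that the usual center manifold theorem gives no information on the relevant scale.
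We linearise about a periodic pattern of amplitude $\eps^{3/2}$ and choose parameters such that three eigenvalues are much smaller than $\eps^2$, while all others have real part at least of order $\eps^2$ in absolute value.
It then has to be shown that the manifold associated with this small gap is large enough to contain the chaotic set.

For this step we use the idea of \cite{Hil20}, which builds on \cite{EW91,HS99}.
As in \cite{Hil20}, quadratic interactions of critical modes are again critical and cannot be removed by a normal form transformation.
They become harmless if the pattern and the conserved variable are weighted with different powers of $\eps$, and if the conservation form is used to gain one more factor $\eps$.
In \cite{Hil20} this is done for the spatial dynamics of a front.
We apply it to the time evolution, with the exponents $3/2$ and $2$ of \cite{MC00b}.

The reduced system is close to
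\begin{align}\label{eq:NF}
	\xi'=\eta,\qquad \eta'=\gamma\xi-\lambda\eta-\xi\zeta,\qquad \zeta'=-\mu-\alpha\zeta+\xi^2 .
\end{align}
For $\gamma=1$ and $\mu=0$ this is the Shimizu-Morioka system, whose role as a normal form for a triple zero eigenvalue is known from \cite{SST93}.
In our problem the damping $\alpha$ comes from a cubic term which is too weak to act on the time scale $r^{-1}$.
For Theorem \ref{thm:chaos} we therefore need chaos for $\alpha=0$, which we prove directly.
The mechanism, a slow drift along an invariant line alternating with bursts, was described for related models in \cite{HP90}, see also \cite{KR04}.
The final topological step is a crossing argument of the kind used in \cite{KY01}.

\subsection{Outline}

Section \ref{sec:amplitude} introduces the amplitude equations, locates a triple zero eigenvalue and provides periodic equilibria.
In Section \ref{sec:CM} we rescale \eqref{eq:sys} and construct a center manifold with bounds that are uniform in $\eps$.
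Section \ref{sec:reduced} contains the derivation of \eqref{eq:NF}, the construction of the horseshoe and the proofs of the two theorems.
Open questions are collected in Section \ref{sec:discussion}.

\section{Amplitude equations and periodic equilibria}\label{sec:amplitude}

By (H1), the antilinear involution $v\mapsto S\bar v$ commutes with $\hat\cL_r(k)$.
Hence $\lambda_0$ and $\lambda_1$ are real.
We choose right and left eigenvectors $\varphi_j,\psi_j$, depending smoothly on $(k,r)$, such that
\begin{align*}
	\psi_j\varphi_j=1,\qquad S\bar\varphi_1=\varphi_1,\qquad S\bar\varphi_0=-\varphi_0,\qquad \varphi_0(-k)=\bar\varphi_0(k),\qquad \psi_0(0)=\psi .
\end{align*}
Let $\cN^{(2)}$ be the symmetric bilinear form belonging to the quadratic part of $\cN_r$.
We define $c_1$ and $c_2$ by
\begin{align}
	2\psi_1(k+l)\,\cN^{(2)}\big(\varphi_0(l)e^{ilx},\varphi_1(k)e^{ikx}\big)&=-i\big(c_1+\cO(|l|+|k-1|+|r|)\big)e^{i(k+l)x},\label{eq:c1}\\
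	2\psi_0(l)\,\cN^{(2)}\big(\varphi_1(k+l)e^{i(k+l)x},\bar\varphi_1(k)e^{-ikx}\big)&=-il\big(c_2+\cO(|l|+|k-1|+|r|)\big)e^{ilx}.\label{eq:c2}
\end{align}
The factor $l$ in \eqref{eq:c2} comes from (H2) and $\psi_0(l)=\psi+\cO(l)$.
Both coefficients are real by (H1).

We set $r=\rho\eps^2$, $k=1-\kappa\eps$, $X=\eps x$ and $T=\eps^2t$.
The ansatz
\begin{align*}
	u=\eps^{3/2}\big(A(X,T)\varphi_1e^{ikx}+c.c.\big)+\eps^2f(X,T)\varphi_0
\end{align*}
leads formally to the equations of Matthews and Cox \cite{MC00b},
\begin{align*}
	\partial_TA=\rho A+D(\partial_X-i\kappa)^2A-ic_1fA,\qquad \partial_Tf=\sigma\partial_X^2f-c_2\partial_X|A|^2 .
\end{align*}
Their symmetric $2\pi$-periodic solutions are $A=\sum_{m\in\Z}A_me^{imX}$ and $f=2\sum_{m\geq1}U_m\sin(mX)$ with real coefficients.
With $\rho_m=\rho-D(m-\kappa)^2$ these satisfy
\begin{align}\label{eq:MC}
	\dot A_n=\rho_nA_n-c_1\sum_{m\geq1}U_m(A_{n-m}-A_{n+m}),\qquad
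	\dot U_m=-\sigma m^2U_m+c_2m\sum_{n\in\Z}A_{n+m}A_n .
\end{align}
We only use \eqref{eq:MC} to compute finitely many coefficients.
Let $B^0$ be the symmetric bilinear form of its quadratic terms, and let $e_3^0$ be the vector with $A_0=1$ and all other entries zero.
The linearisation of \eqref{eq:MC} at $ae_3^0$ consists of the scalar $\bM_0=\rho_0$ and of the blocks
\begin{align*}
	\bM_m=\begin{pmatrix}\rho_m&0&-c_1a\\0&\rho_{-m}&c_1a\\c_2ma&c_2ma&-\sigma m^2\end{pmatrix},\qquad m\geq1,
\end{align*}
which act on $(A_m,A_{-m},U_m)$.
We write $\fp=(\kappa,\rho,a)$ and define $\fp_*=(\kappa_*,\rho_*,a_*)$ by
\begin{align}\label{eq:pstar}
	\kappa_*=\sgn(c_1c_2)\sqrt{\frac14+\frac{\sigma}{2D}},\qquad \rho_*=D\kappa_*^2,\qquad a_*=\frac{\sigma}{\sqrt{2c_1c_2\kappa_*}} .
\end{align}
The following facts are verified in Appendix \ref{app:eig}.

\begin{lem}\label{lem:triple}
	\begin{itemize}
		\item[(i)] At $\fp_*$ we have $\bM_0=0$, and $\bM_1$ has the eigenvalue $-(\sigma+2D)$ and a Jordan block of size two at $0$.
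		The blocks $\bM_m$, $m\geq2$, have no eigenvalue on the imaginary axis.
		If $\sigma<2D$, their eigenvalues have negative real part.
		\item[(ii)] For $\fp$ near $\fp_*$ let $\st^0$ and $\sd^0$ be the sum and the product of the two small eigenvalues of $\bM_1$, and let $\sn^0=\rho_0$.
		Then $\fp\mapsto(\st^0,\sd^0,\sn^0)$ is a local diffeomorphism at $\fp_*$.
		\item[(iii)] At $\fp_*$ let $e_1^0\in\ker\bM_1$ have $U_1=1$, and let $\bM_1e_2^0=e_1^0$.
		Let $b_1^*$ be the $e_2^0$-coordinate of the spectral projection of $2B^0(e_1^0,e_3^0)$ onto $\operatorname{span}\{e_1^0,e_2^0\}$, and let $b_2^*$ be the $A_0$-component of $B^0(e_1^0,e_1^0)$.
		Then
		\begin{align*}
			b_1^*=-\frac{4\sigma^2D}{(\sigma+2D)a_*}<0,\qquad b_2^*=\frac{c_1^2a_*}{\sigma}>0 .
		\end{align*}
	\end{itemize}
\end{lem}

The next lemma is needed only for Theorem \ref{thm:attractor}.

\begin{lem}\label{lem:rolls}
	There is a constant $g$ with the following property.
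	For $(\beta,k)$ near $(0,1)$ the system \eqref{eq:sys} has a symmetric $2\pi/k$-periodic equilibrium $\beta(\varphi_1e^{ikx}+c.c.)+\cO(\beta^2)$ at the parameter value
	\begin{align*}
		r=r(\beta,k)=D(k-1)^2+g\beta^2+\cO(|k-1|^3+|k-1|\beta^2+\beta^4).
	\end{align*}
	If $g\neq0$, then $\partial_\beta r=2g\beta(1+o(1))$, and the linearisation in the space of symmetric $2\pi/k$-periodic functions has exactly one eigenvalue near zero, which equals $-2g\beta^2(1+o(1))$.
\end{lem}
\begin{proof}
	We rescale the period to $2\pi$.
	The constant $\varphi_0$ is not symmetric, so in the symmetric subspace $0$ is a simple eigenvalue of $\cL_0$, and the remaining spectrum is stable.
	The shift by half a period acts as $-1$ on the kernel.
	The center manifold theorem with parameters \cite[Chapter 2]{HI11} therefore yields the odd reduced equation
	\begin{align*}
		\dot\beta=\beta\Big(\lambda_1(k,r)-g\beta^2+\cO\big(\beta^4+\beta^2(|k-1|+|r|)\big)\Big),
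	\end{align*}
	which defines $g$.
	Since $\partial_r\lambda_1(1,0)=1$, we can solve for $r$.
	The eigenvalue is the derivative of the right-hand side with respect to $\beta$.
\end{proof}

\section{Rescaled problem and center manifold reduction}\label{sec:CM}

Let $N$ be a large integer and let $\fp=(\kappa,\rho,a)$ lie in a small closed ball around $\fp_*$.
We put
\begin{align}\label{eq:param}
	\eps=\frac1{N+\kappa},\qquad L=\frac\pi\eps,\qquad r=\rho\eps^2 .
\end{align}
Then $N\eps=1-\kappa\eps$ is an admissible wave number in $H_L$.
In this section constants are independent of $N$ and $\fp$, and $o(1)$ refers to $N\to\infty$, uniformly in $\fp$.

\subsection{Function spaces and rescaling}

We write $u=\sum_n\hat u_ne^{i\eps nx}$ and call $m(n)=\operatorname{dist}(n,N\Z)$ the \emph{sector} of the $n$-th mode.
We define
\begin{align*}
	w(n)=(1+m(n)+\eps|n|)^2,\qquad \|u\|_\bA^2=\sum_{n\in\Z}w(n)^2|\hat u_n|^2 .
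\end{align*}
Then $w(n+n')\leq2w(n)+2w(n')$.
If $n=jN+m$ with $|m|\leq N/2$, then $\eps|n|\geq|j|/4$, and therefore $\sum_nw(n)^{-2}\leq C$.
By Young's inequality, $\|uv\|_\bA\leq C\|u\|_\bA\|v\|_\bA$ and $\|u\|_{L^\infty}\leq C\|u\|_\bA$.

Next we fix a small $k_0\in(0,1/3)$ and define three Fourier multipliers.
The symbol of $\Pi_1$ is the spectral projection of $\hat\cL_r(k)$ for the eigenvalue $\lambda_1(|k|,r)$ if $||k|-1|\leq k_0$, and zero otherwise.
The symbol of $\Pi_0$ is the spectral projection for $\lambda_0(k,r)$ if $|k|\leq k_0$, and zero otherwise.
Finally, $\Pi_s=I-\Pi_0-\Pi_1$.
These projections are uniformly bounded, commute with $\cL_r$ and preserve $H_L$.
With $\langle k\rangle=(1+k^2)^{1/2}$ we attach to them the weights
\begin{align*}
	d_1=1+\eps^{-2}(|k|-1)^2,\qquad d_0=1+\eps^{-2}k^2,\qquad d_s=\eps^{-2}\langle k\rangle^{2q}.
\end{align*}
Let $\theta=1-1/(4q)\in[3/4,1)$.
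We denote by $\cX$ and $\cY$ the Hilbert spaces of real symmetric $2L$-periodic functions with the norms
\begin{align*}
	\|u\|_\cX=\|\langle k\rangle^{2q-1}u\|_\bA,\qquad
	\|u\|_\cY=\big\|(d_1^{-\theta}\Pi_1+d_0^{-\theta}\Pi_0+d_s^{-\theta}\Pi_s)u\big\|_\cX .
\end{align*}
For fixed $N$, the space $\cX$ is $H_L$ with an equivalent norm.

We now weight the pattern and the other variables differently and set
\begin{align}\label{eq:scaling}
	u=\Theta W,\qquad \Theta=\eps^{3/2}\Pi_1+\eps^2(I-\Pi_1),\qquad T=\eps^2t .
\end{align}
This transforms \eqref{eq:sys} into
\begin{align}\label{eq:W}
	\partial_TW=\eps^{-2}\cL_rW+\cF(W),\qquad \cF(W)=\eps^{-2}\Theta^{-1}\cN_r(\Theta W).
\end{align}

\begin{lem}\label{lem:nonlin}
	The quadratic part $\cB:\cX\times\cX\to\cY$ of $\cF$ satisfies $\|\cB\|\leq C$ and $\|\Pi_s\cB\|\leq C\eps^{1/2}$.
	The remainder $\cF(W)-\cB(W,W)$ and each of its derivatives are $\cO(\eps)$ as maps from bounded subsets of $\cX$ into $\cY$.
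\end{lem}
\begin{proof}
	Let $h$ be real and symmetric with $\psi h=\partial_xG$.
	We claim that
	\begin{align}\label{eq:gain}
		\|\Pi_1h\|_\cY\leq C\|h\|_\bA,\qquad \|\Pi_sh\|_\cY\leq C\eps^{3/2}\|h\|_\bA,\qquad \|\Pi_0h\|_\cY\leq C\eps(\|h\|_\bA+\|G\|_\bA).
	\end{align}
	The first bound holds since $d_1\geq1$, and the second since $d_s^{-\theta}\langle k\rangle^{2q-1}\leq\eps^{2\theta}$.
	For the third we use $\psi_0(k)=\psi+\cO(k)$, which gives $|\Pi_0\hat h_n|\leq C\eps|n|(|\hat h_n|+|\hat G_n|)$, together with $|n|d_0^{-\theta}\leq1$.

	By (H2), the bounds \eqref{eq:gain} apply to every homogeneous term of the power series of $\cN_r(\Theta W)$.
	As $\bA$ is an algebra, the terms of degree $j$ in $\cN_r(\Theta W)$ and in $G_r(\Theta W)$ are bounded in $\bA$ by $(C\eps^{3/2}\|W\|_\cX)^j$.
	The factor $\eps^{-2}\Theta^{-1}$ equals $\eps^{-7/2}$ on the range of $\Pi_1$ and $\eps^{-4}$ on the ranges of $\Pi_0$ and $\Pi_s$.
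	Hence the terms with $j\geq3$ and their derivatives sum to $\cO(\eps)$.
	For $j=2$ the $\Pi_0$-component is $\cO(\eps^{-4}\eps\,\eps^3)=\cO(1)$, and the $\Pi_s$-component is $\cO(\eps^{1/2})$.
	Finally, $\Pi_1\cN^{(2)}(\Pi_1W,\Pi_1W')=0$ because $k_0<1/3$.
	Each remaining quadratic term contains a factor $\eps^2(I-\Pi_1)W$ and is thus $\cO(\eps^{7/2})$.
	This bounds the $\Pi_1$-component.
\end{proof}

Let $m_0$ be fixed and $N$ large.
In the sectors $m\leq m_0$, the range of $\Pi=\Pi_0+\Pi_1$ consists of the functions
\begin{align}\label{eq:slow}
	\sum_{|m|\leq m_0}A_m\varphi_1((N+m)\eps)e^{i(N+m)\eps x}-\sum_{1\leq m\leq m_0}iU_m\varphi_0(m\eps)e^{im\eps x}+c.c.
\end{align}
with real $A_m,U_m$.
We identify these functions with their coefficients.
On this space the norms of $\cX$ and $\cY$ are uniformly equivalent to the euclidean norm.
By (H3) and \eqref{eq:c1}--\eqref{eq:c2}, the restrictions of $\eps^{-2}\cL_r$ and $\Pi\cB$ agree, in the components $|m|\leq m_0$ and up to $\cO(\eps)$, with the linear part of \eqref{eq:MC} and with $B^0$.
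Here the interaction of two $U$-modes is $\cO(\eps)$ by \eqref{eq:gain}.

\subsection{Spectrum of the linearisation}

We expand \eqref{eq:W} about a point $W_*$ in sector $0$ with $\|W_*-ae_3^0\|_\cX\leq C\eps$.
With $W=W_*+Z$ we obtain
\begin{align}\label{eq:Z}
	\partial_TZ=\cA Z+\cE+\cH(Z),\qquad \cA=\eps^{-2}\cL_r+D\cF(W_*),\qquad \cE=\eps^{-2}\cL_rW_*+\cF(W_*).
\end{align}
By Lemma \ref{lem:nonlin}, all derivatives of $\cH:\cX\to\cY$ are uniformly bounded on the unit ball.
Moreover, $\cH(0)=0$, $D\cH(0)=0$ and $D^2\cH(0)=2\cB+\cO(\eps)$.
We use two choices of $W_*$.
\begin{itemize}
	\item[(a)] $W_*=ae_3^0$.
	The function $\cB(e_3^0,e_3^0)$ contains only the modes $n=0,\pm2N$ and lies in the range of $\Pi_s$.
	Hence $\cE=a\sn^0e_3^0+o(1)$ in $\cY$.
	\item[(b)] $\Theta W_*$ is the equilibrium of Lemma \ref{lem:rolls} with $\beta=\eps^{3/2}a$ and $k=N\eps$.
	This requires $r=r(\beta,k)$, so that $\rho=D\kappa^2+\cO(\eps)$, and it gives $\cE=0$.
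\end{itemize}
Since $W_*$ contains only modes $n\in N\Z$, the operator $\cA$ preserves each sector and $\cE$ lies in sector $0$.
For the same reason, $D^2\cH(0)$ maps a pair of functions in the sectors $m,m'\leq1$ into the sectors $m+m'$ and $|m-m'|$.
From now on, operator norms are taken from $\cY$ to $\cX$ unless stated otherwise.

\begin{lem}\label{lem:resolvent}
	There exist $z_0,\vartheta>0$ and $m_0\geq1$ such that the following holds for large $N$.
	\begin{itemize}
		\item[(i)] If $|z|\geq z_0$ and $|\arg z|\leq\pi/2+\vartheta$, then $\|(z-\cA)^{-1}\|\leq C|z|^{\theta-1}$.
		\item[(ii)] If $|z|\leq z_0$, then $\|(z-\cA)^{-1}\|\leq C$ on the sum of the sectors $m>m_0$.
		\item[(iii)] Let $\cA^0=\bM_0\oplus\dots\oplus\bM_{m_0}$.
		On the sum of the sectors $m\leq m_0$ we have $(z-\cA)^{-1}=(z-\cA^0)^{-1}\Pi+o(1)$, uniformly for $|z|\leq z_0$ at a fixed positive distance from the spectrum of $\cA^0$.
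	\end{itemize}
\end{lem}
\begin{proof}
	By (H3), for $j=0,1$ the symbol of $\eps^{-2}\cL_r$ acts on the range of $\Pi_j$ as a real number which is at most $C-cd_j$.
	On the range of $\Pi_s$, the eigenvalues of $\hat\cL_r(k)$ stay in a compact subset of the open left half plane for bounded $k$.
	For large $k$ the diagonal part $\Lambda(ik)\leq-c\langle k\rangle^{2q}$ dominates the other terms, which are $\cO(|k|^{2q-1})$.
	Consequently there is a $\vartheta>0$ such that, for $j\in\{0,1,s\}$,
	\begin{align*}
		\big|(z-\eps^{-2}\hat\cL_r(k))^{-1}\Pi_j\big|\leq\frac{C}{|z|+d_j}
	\end{align*}
	if either $|z|\geq C$ and $|\arg z|\leq\pi/2+\vartheta$, or $d_j\ge C(1+|z|)$.
	In the first case $\|(z-\eps^{-2}\cL_r)^{-1}\|\leq C|z|^{\theta-1}$.
	In the second case the norm is at most $Cd^{\theta-1}$ on the components with $d_j\geq d$.

	Since $D\cF(W_*):\cX\to\cY$ is uniformly bounded, a Neumann series gives (i) for large $z_0$.
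	In the sectors $m>m_0$ all weights satisfy $d_j\geq cm_0^2$, so the same argument gives (ii) for large $m_0$.

	In the sectors $m\leq m_0$ we write $\cA$ as a block matrix with respect to $\Pi$ and $\Pi_s$, with indices $1$ and $2$.
	The off-diagonal blocks are parts of $D\cF(W_*)$ and are bounded from $\cX$ to $\cY$.
	As $d_s\geq\eps^{-2}$, the Neumann series gives $\|(z-\cA_{22})^{-1}\|\leq C\eps^{2-2\theta}$.
	By the discussion after \eqref{eq:slow}, $\cA_{11}=\cA^0+\cO(\eps)$.
	Thus the Schur complement is
	\begin{align*}
		z-\cA_{11}-\cA_{12}(z-\cA_{22})^{-1}\cA_{21}=z-\cA^0+o(1).
	\end{align*}
	Its inverse is the $(1,1)$-block of the resolvent.
	Each of the other blocks contains a factor $(z-\cA_{22})^{-1}$, and (iii) follows.
\end{proof}

We fix an integer $\ell\geq3$.
By Lemma \ref{lem:triple}, there is an $\omega_0\in(0,z_0\sin\vartheta)$ such that all nonzero eigenvalues of $\cA^0$ at $\fp_*$ satisfy $|\real z|\geq3\omega_0$.
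Let $\omega_1=\omega_0/(\ell+3)$.
We shrink the parameter ball so that $\cA^0$ has three eigenvalues in $|z|<\omega_1/4$ and all others in $|\real z|>2\omega_0$.

By Lemma \ref{lem:resolvent}, $\cA$ has spectral projections $P_c,P_s,P_u$ for the parts of its spectrum in $|z|<\omega_1/2$, $\real z<-\omega_0$ and $\real z>\omega_0$, and there is no other spectrum.
The operators $P_c$ and $\cA P_c$ converge to the corresponding operators of $\cA^0$, composed with $\Pi$.
In particular, $E_c=\operatorname{ran}P_c$ has one dimension in sector $0$ and two dimensions in sector $1$.
If $\sigma<2D$, then $P_u=0$.

We estimate the semigroups by Dunford integrals.
For $P_c$ we use the circle $|z|=\omega_1/2$, and for $P_u$ the boundary of $\{|z|\leq z_0,\ \real z\geq\omega_0\}$.
For $P_s$ we use the boundary of the set $\{\real z\leq-\omega_0\}\setminus\{|z|>z_0,\ |\arg z|<\pi/2+\vartheta\}$.
This yields
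\begin{align}\label{eq:dich}
	\begin{aligned}
	\|e^{\cA T}P_c\|&\leq Ce^{\omega_1|T|/2} &&\text{for } T\in\R,\\
	\|e^{\cA T}P_s\|&\leq C(1+T^{-\theta})e^{-\omega_0T} &&\text{for } T>0,\\
	\|e^{\cA T}P_u\|&\leq Ce^{\omega_0T} &&\text{for } T<0 .
	\end{aligned}
\end{align}

\subsection{Center manifold theorem}

We go through the construction of the center manifold in order to see that its size is independent of $N$.
Using the Hilbert norm of $\cX$, we replace $\cH$ by a smooth map $\tilde\cH$ which equals $\cH$ for $\|Z\|_\cX\leq\varrho_1$ and vanishes for $\|Z\|_\cX\geq2\varrho_1$.
Its Lipschitz constant is at most $C\varrho_1$, and its derivatives are bounded in terms of $\varrho_1$.
Let $\mathcal{C}_\omega(\cX)$ be the space of continuous $Z:\R\to\cX$ with $\sup_Te^{-\omega|T|}\|Z(T)\|_\cX<\infty$.
By \eqref{eq:dich} and $\theta<1$, the operator
\begin{align*}
	(\cK v)(T)=\int_0^Te^{\cA(T-T')}P_cv\,dT'+\int_{-\infty}^Te^{\cA(T-T')}P_sv\,dT'-\int_T^\infty e^{\cA(T-T')}P_uv\,dT'
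\end{align*}
is bounded from $\mathcal{C}_\omega(\cY)$ to $\mathcal{C}_\omega(\cX)$, uniformly in $N$, $\fp$ and $\omega\in[\omega_1,(\ell+2)\omega_1]$.
We fix $\varrho_1$ so small that $\|\cK\|\operatorname{Lip}\tilde\cH\leq1/2$ for these $\omega$.
Then for every $Z_c\in E_c$ and $\cE\in\cY$ the equation
\begin{align}\label{eq:LP}
	Z=e^{\cA\,\cdot}Z_c+\cK\cE+\cK\tilde\cH(Z)
\end{align}
has a unique solution in $\mathcal{C}_{\omega_1}(\cX)$.
These solutions are exactly the solutions of the cut-off equation in $\mathcal{C}_{\omega_1}(\cX)$.
We put $h(Z_c,\cE)=(I-P_c)Z(0)$.

The solution of \eqref{eq:LP} is a $C^{\ell+1}$-function of $(Z_c,\cE)$ with values in $\mathcal{C}_{(\ell+2)\omega_1}(\cX)$.
This follows from the usual argument on the scale of spaces $\mathcal{C}_\omega$, see \cite{VI92}, which uses only the bounds on $\cK$ and $\tilde\cH$.
The $j$-th derivative solves a linear equation in $\mathcal{C}_{j\omega_1}(\cX)$ with the operator $I-\cK D\tilde\cH(Z)$, whose inverse has norm at most $2$.
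The right-hand side of this equation involves only lower derivatives.
By induction, all derivatives of $h$ of orders $1$ to $\ell+1$ are bounded independently of $N$ and $\fp$.
From $\tilde\cH(0)=0$ and $D\tilde\cH(0)=0$ we get $h(0,0)=0$ and $D_{Z_c}h(0,0)=0$.

It remains to discuss attraction in the case $P_u=0$.
Let $Z$ be a forward solution of the cut-off equation.
We extend it to $T<0$ by the solution on the manifold with the same value of $P_cZ(0)$.
The extension has a jump $j=P_sZ(0)-h(P_cZ(0),\cE)$ at $T=0$.
With $\Delta=\tilde\cH(Z+V)-\tilde\cH(Z)$ we consider
\begin{align*}
	V(T)=-\mathbf 1_{T\geq0}\,e^{\cA T}j+\int_{-\infty}^Te^{\cA(T-T')}P_s\Delta\,dT'-\int_T^\infty e^{\cA(T-T')}P_c\Delta\,dT' .
\end{align*}
For small $\varrho_1$ this is a contraction in the norm $\sup_Te^{\omega_1T}\|V(T)\|_\cX$.
Its solution satisfies $\|V(T)\|_\cX\leq C_N\|j\|_\cX e^{-\omega_1T}$.
The sum $Z+V$ is continuous, solves the cut-off equation and belongs to $\mathcal{C}_{\omega_1}(\cX)$, so it lies on the manifold.
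Suppose that $Z(0)$ is close to a compact set on the manifold which is asymptotically stable within the manifold and on which $\|Z\|_\cX<\varrho_1$.
Then $j$ is small, so both $Z+V$ and $Z$ remain close to this set for $T\geq0$, and the cut-off is never active.
We have proved the following result.

\begin{theorem}\label{thm:CM}
	Let $\ell\geq3$.
	There exist $\varrho,C>0$ such that for all large $N$ and all $\fp$ near $\fp_*$ there is a map $h:E_c\times\cY\to(I-P_c)\cX$ with the following properties.
	\begin{itemize}
		\item We have $h(0,0)=0$ and $D_{Z_c}h(0,0)=0$, and the derivatives of $h$ of orders $1$ to $\ell+1$ are bounded by $C$.
		\item If $\|\cE\|_\cY<\varrho$, then every solution of
		\begin{align}\label{eq:red}
			\partial_TZ_c=\cA Z_c+P_c\cE+P_c\cH\big(Z_c+h(Z_c,\cE)\big)
		\end{align}
		with $\|Z_c\|_\cX<\varrho$ gives a solution $Z=Z_c+h(Z_c,\cE)$ of \eqref{eq:Z}.
		\item If in addition $\sigma<2D$, then every compact asymptotically stable set of \eqref{eq:red} in $\|Z_c\|_\cX<\varrho$ gives an asymptotically stable set of \eqref{eq:Z}.
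		Solutions starting near this set converge exponentially to solutions on the manifold.
	\end{itemize}
\end{theorem}

\begin{rem}
	In the original variables the gap is of order $\eps^2$.
	The manifold has size $\eps^{3/2}$ in the direction of the pattern and size $\eps^2$ in the direction of the conserved variable.
	With one common weight for all variables, the quadratic terms would be bounded in \eqref{eq:W} only on a ball of radius $\eps^2$.
	This ball does not contain the sets in Theorem \ref{thm:chaos}.
\end{rem}

\section{Reduced equations and chaotic dynamics}\label{sec:reduced}

\subsection{Derivation of the normal form}

Let $\st$ and $\sd$ be the trace and the determinant of $\cA$ on the part of $E_c$ in sector $1$, and let $\sn$ be the central eigenvalue in sector $0$.
By Lemma \ref{lem:resolvent},
\begin{align}\label{eq:conv}
	(\st,\sd,\sn)=(\st^0,\sd^0,\sn^0)+o(1).
\end{align}
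We introduce
\begin{align*}
	e_2=P_ce_2^0,\qquad e_1=(\cA-\st)e_2,\qquad e_3=P_ce_3^0 .
\end{align*}
Then $e_j=e_j^0+o(1)+\cO(|\fp-\fp_*|)$, so these vectors form a basis of $E_c$ with uniformly bounded coordinate maps.
We have $\cA e_2=e_1+\st e_2$ and $\cA e_3=\sn e_3$, and the Cayley-Hamilton theorem gives $\cA e_1=-\sd e_2$.
Furthermore $P_c\cE=\se e_3$, where $\se=a\sn^0+o(1)$ in case (a) and $\se=0$ in case (b).

We write $Z_c=x_1e_1+x_2e_2+x_3e_3$.
By Theorem \ref{thm:CM}, the last term of \eqref{eq:red} equals $\frac12P_cD^2\cH(0)(Z_c,Z_c)+R_1+R_2$.
Here $R_1$, the remainder for $\cE=0$, is uniformly bounded in $C^\ell$ and is $\cO(|x|^3)$.
The term $R_2$ is $\cO(\|\cE\|_\cY(|x|+\|\cE\|_\cY))$, and its derivatives up to order $\ell$ are $\cO(\|\cE\|_\cY)$.
The sector rule for $D^2\cH(0)$ restricts the quadratic terms, and \eqref{eq:red} becomes
\begin{align*}
	\dot x_1&=x_2+[x_1x_3,\,x_2x_3]+R,\\
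	\dot x_2&=-\sd x_1+\st x_2+b_1x_1x_3+[x_2x_3]+R,\\
	\dot x_3&=\se+\sn x_3+b_2x_1^2+[x_1x_2,\,x_2^2,\,x_3^2]+R .
\end{align*}
Square brackets denote linear combinations with uniformly bounded coefficients, and $R$ denotes components of $R_1+R_2$.
Since $P_c$ converges in operator norm and $D^2\cH(0)=2\cB+\cO(\eps)$, we have $b_j=b_j^*+o(1)+\cO(|\fp-\fp_*|)$.
In particular, $b_1<0<b_2$ by Lemma \ref{lem:triple}.

For a small $\delta>0$ we substitute
\begin{align}\label{eq:blowup}
	x_1=\frac{\delta^{3/2}\xi}{\sqrt{|b_1|b_2}},\qquad x_2=\frac{\delta^{5/2}\eta}{\sqrt{|b_1|b_2}},\qquad x_3=\frac{\delta^2\zeta}{|b_1|},\qquad \tau=\delta T .
\end{align}
The left-hand sides of the three equations are then of order $\delta^{5/2}$, $\delta^{7/2}$ and $\delta^3$.
The bracketed terms are $\cO(\delta^{7/2})$, $\cO(\delta^{9/2})$ and $\cO(\delta^4)$, respectively.
If $\|\cE\|_\cY=\cO(\delta^3)$, then $R$ and its derivatives with respect to $(\xi,\eta,\zeta)$ up to order $\ell$ are $\cO(\delta^{9/2})$.
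We obtain the following lemma.

\begin{lem}\label{lem:NF}
	Fix a ball $B\subset\R^3$ and $C_0>0$.
	For small $\delta$, large $N$, $\fp$ near $\fp_*$ and $\|\cE\|_\cY\leq C_0\delta^3$, the substitution \eqref{eq:blowup} transforms \eqref{eq:red} into a vector field which differs in $C^\ell(B)$ by at most $C\delta$ from \eqref{eq:NF} with
	\begin{align*}
		\gamma=-\frac{\sd}{\delta^2},\qquad \lambda=-\frac{\st}{\delta},\qquad \alpha=-\frac{\sn}{\delta},\qquad \mu=-\frac{|b_1|\se}{\delta^3}.
	\end{align*}
	The constant $C$ and the smallness conditions are uniform in $N$, $\fp$ and $\delta$.
\end{lem}

\subsection{Construction of a horseshoe}

We consider \eqref{eq:NF} with $(\gamma,\lambda,\alpha,\mu)=(0,2,0,1)$.
In the variables $y=\xi+\eta$ and $s=\zeta-1$ it reads
\begin{align}\label{eq:ODE}
	\xi'=-\xi+y,\qquad y'=-y-s\xi,\qquad s'=\xi^2-1 .
\end{align}
Orbits drift down the invariant $s$-axis, leave it at some depth $s=-Q$, burst to a large positive value of $s$, and then spiral back towards the axis.
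The main point is that the height of the burst is $o(Q^{3/2})$.
Because of this, the next burst can occur at a smaller depth.

\begin{lem}\label{lem:horseshoe}
	There are a ball $B\subset\R^3$ and a neighbourhood of \eqref{eq:ODE} in $C^1(B)$ such that every vector field in this neighbourhood has a topological horseshoe in $B$.
	The return times lie in a fixed compact subinterval of $(0,\infty)$, and the topological entropy is bounded below by a positive constant.
\end{lem}
\begin{proof}
	For large numbers $Q_1<Q_2$, to be chosen in Step 5, let
	\begin{align*}
		\Sigma_\pm=\big\{\pm\xi=\tfrac12,\ -Q_2\leq s\leq-Q_1,\ \tfrac12\leq\pm y\leq2\sqrt{-s}\big\}.
	\end{align*}
	By the symmetry $(\xi,y)\mapsto(-\xi,-y)$ it suffices to follow an orbit from a point $P\in\Sigma_+$, at the level $s=-Q$.
	Constants do not depend on $P$, $Q_1$ or $Q_2$, and $\asymp$ denotes a two-sided bound.

	\emph{Step 1: the burst.}
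	The slope $p=y/\xi$ satisfies
	\begin{align}\label{eq:ric}
		p'=-s-p^2,\qquad \xi'=(p-1)\xi ,
	\end{align}
	and $1\leq p(0)\leq4\sqrt Q$.
	As long as $s\leq-1$ we have $p\geq1$, so $\xi$ increases.
	As long as $s\leq-Q/2$, comparison with $p'=Q/2-p^2$ gives $p\geq\sqrt Q/2$ for $\tau\geq2/\sqrt Q$.
	Hence $\xi$ grows at a rate of at least $\sqrt Q/4$, and $s$ reaches $-Q/2$ at a time $\tau_0=\cO(Q^{-1/2}\log Q)$.

	On $[0,\tau_0]$ we have $s\geq-Q-1$ and therefore $p\leq4\sqrt Q$.
	In particular, $\xi=\cO(1)$ and $s=-Q+\cO(1)$ at time $2/\sqrt Q$.
	We integrate $(\xi^2)'=2(p-1)(s'+1)$ over $[2/\sqrt Q,\tau_0]$, where $p-1\asymp\sqrt Q$ and $s'+1\ge0$.
	This gives $\xi(\tau_0)\asymp Q^{3/4}$ and $y(\tau_0)\asymp Q^{5/4}$.

	In the variables $(\tilde\xi,\tilde y,\tilde s)=(Q^{-3/4}\xi,Q^{-5/4}y,Q^{-1}s)$ and the time $\sqrt Q(\tau-\tau_0)$, the system converges for $Q\to\infty$ to
	\begin{align*}
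		\tilde\xi'=\tilde y,\qquad \tilde y'=-\tilde s\tilde\xi,\qquad \tilde s'=\tilde\xi^2 .
	\end{align*}
	The initial data lie in a compact subset of $\{\tilde\xi>0,\ \tilde y>0,\ \tilde s=-1/2\}$.
	For the limit system $\tilde\xi$ increases while $\tilde s\leq0$, so $\tilde s$ becomes positive.
	By compactness there is a time $\tau_1=\tau_0+\cO(Q^{-1/2})<1$ at which
	\begin{align*}
		s\asymp Q,\qquad E:=\xi^2+\frac{y^2}{s}\asymp Q^{3/2}.
	\end{align*}

	\emph{Step 2: the descent.}
	For $s\geq1$ we have
	\begin{align*}
		E'=-2E+\frac{y^2}{s^2}-\frac{\xi^2y^2}{s^2}\leq-E .
	\end{align*}
	Since $s'\geq-1$, the orbit stays in $s\geq1$ for a time of at least $cQ$.
	After time $C\log Q$ we have $\xi^2\leq1/16$ and $s'\leq-15/16$.
	So the orbit returns to $s=1$, where $|\xi|+|y|\leq e^{-cQ}$.
	Within four further units of time it reaches $s=-2$, and $(\xi,y)$ is still exponentially small.
	We denote this time by $\tau_*$.
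	It is the first time $\tau\geq1$ with $s=-2$, and the crossing is transverse.
	Hence $\tau_*$ is a continuous function of $P$.
	We claim that
	\begin{align}\label{eq:time}
		cQ\leq\tau_*\leq CQ^{13/9}.
	\end{align}
	The lower bound has been shown.
	For the upper bound it suffices to prove $s\leq CQ^{13/9}$ on $[\tau_1,\tau_*]$.

	Choose a constant $K_0$ so large that $s(\tau_1)<K_0Q$ and that $E\leq s^{3/2}/10$ whenever $s\geq K_0Q$.
	We may assume that $s$ reaches $2K_0Q$ at a first time $\tau_2$.
	Then $s\geq K_0Q$ on $[\tau_2,\tau_2+K_0Q]$, and after this interval $s$ decreases until $\tau_*$.
	On the interval, the function $K=\xi^3y/s^2$ satisfies $|K|\leq\xi^2/10$ and
	\begin{align*}
		K'=-4K+\frac{3\xi^2y^2}{s^2}-\frac{\xi^4}{s}-\frac{2K(\xi^2-1)}{s}.
	\end{align*}
	For $V=E+K/6$ we find $|V-E|\leq E/60$ and
	\begin{align*}
		V'&=-2E+\frac{y^2}{s^2}-\frac{2K}3-\frac{\xi^2y^2}{2s^2}-\frac{\xi^4}{6s}-\frac{K(\xi^2-1)}{3s}\\
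		&\leq-\frac32E-\frac2{15}\frac{\xi^2E}{s}\leq-V-\frac{s'}{8s}V .
	\end{align*}
	Thus $e^\tau s^{1/8}V$ does not increase.
	Since $s'\leq E$, we obtain $(s^{9/8})'\leq CQ^{13/8}e^{-(\tau-\tau_2)}$.
	Integration gives $s\leq CQ^{13/9}$, which proves \eqref{eq:time}.

	\emph{Step 3: amplitude and winding.}
	On $[\tau_1,\tau_*]$ we have $s\geq-2$, and $H=(s+3)\xi^2+y^2$ satisfies $H'=s'\xi^2-2H+6\xi y\geq-6H$.
	As $H(\tau_1)\geq1$, it follows that
	\begin{align}\label{eq:amp}
		\xi(\tau_*)^2+y(\tau_*)^2\geq e^{-6\tau_*}.
	\end{align}
	The function $v=e^\tau\xi$ solves $v''+sv=0$.
	From $s'\geq-1$ we get $s\leq\tau_*$ on $[0,\tau_*]$, and by Step 2 we have $s\geq\tau_*/5$ on $[\tau_*/2,3\tau_*/4]$.
	By the Sturm comparison theorem, the number of zeros of $\xi$ in $[0,\tau_*]$ is $\asymp\tau_*^{3/2}$.
	The vector $(\xi,y)$ never vanishes and always crosses the line $\xi=0$ clockwise.
	Its clockwise polar angle $\phi(P)$ at time $\tau_*$, lifted continuously along the orbit, is therefore continuous in $P$ and satisfies
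	\begin{align}\label{eq:angle}
		\phi(P)\asymp\tau_*^{3/2}.
	\end{align}

	\emph{Step 4: the exit.}
	After $\tau_*$ we follow the orbit until $|\xi|=1/2$ or $s=-Q_2-1$, whichever happens first.
	In the meantime $s'\leq-3/4$.
	If $|\xi|=1/2$, $\xi'=0$ and $s\leq-2$, then $\xi\xi''=-(1+s)/4>0$, which is impossible at a first hitting time.
	Hence both boundaries are hit transversally, and the stopping point $\Phi(P)$ is continuous in $P$.
	So is the function
	\begin{align*}
		\Xi(P)=(s+Q_2+1)\sgn\xi,\qquad\text{evaluated at }\Phi(P).
	\end{align*}
	If the orbit stops with $|\xi|=1/2$ at a level $s=-Q'\leq-Q_1/2$, then
	\begin{align}\label{eq:land}
		\tfrac12<y\sgn\xi\leq\tfrac54\sqrt{Q'}.
	\end{align}
	The first inequality expresses transversality.
	For the second we normalise $v$ such that $v=\xi$ and $v'=y$ at the stopping time.
	On the preceding interval of length $1/\sqrt{Q'}$ we have $|v|\leq1/2$ and $|v''|\leq Q'/2$, and Taylor's formula gives the bound.

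	\emph{Step 5: crossing paths.}
	We call a path in $\Sigma_+$ or $\Sigma_-$ \emph{crossing} if it joins $s=-Q_1$ to $s=-Q_2$.
	We claim that, for suitable $Q_1$ and $Q_2$, every crossing path contains points $P_+$ and $P_-$ with
	\begin{align}\label{eq:early}
		\pm\Xi(P_\pm)\geq Q_2+1-Q_1/2 .
	\end{align}
	By \eqref{eq:time}, $\tau_*\leq CQ_1^{13/9}$ at the starting point of the path.
	By \eqref{eq:angle} there is a constant $K_1>C$ such that $\phi$ exceeds its starting value by at least $4\pi$ at any point with $\tau_*=K_1Q_1^{13/9}$.
	Given $Q_1$, we choose $Q_2$ so large that $\tau_*>K_1Q_1^{13/9}$ at the end of the path.
	Before $\tau_*$ first attains the value $K_1Q_1^{13/9}$, the path therefore passes through points $P_\pm$ with $y(\tau_*)=\xi(\tau_*)$ and $\pm\xi(\tau_*)>0$.

	For these orbits \eqref{eq:ric} shows that $p\geq1$ after $\tau_*$, so $\xi$ keeps its sign and $|\xi|$ increases.
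	Suppose that such an orbit has not stopped when $s=-Q_1/2$.
	It then spends a time of at least $Q_1/4$ in $-Q_1/2\leq s\leq-Q_1/4$.
	There $p\geq\sqrt{Q_1}/4$, apart from an initial interval of length $\cO(Q_1^{-1/2})$.
	With \eqref{eq:amp} we obtain
	\begin{align*}
		\log|\xi|\geq cQ_1^{3/2}-3K_1Q_1^{13/9}-1 .
	\end{align*}
	Since $13/9<3/2$, this contradicts $|\xi|\leq1/2$ once $Q_1$ is large.
	This proves \eqref{eq:early}, and we fix $Q_1$ and $Q_2$.

	\emph{Step 6: perturbation and symbolic dynamics.}
	All orbit segments considered above have bounded length and lie in the interior of a ball $B$.
	The times which define $\Phi$ are transverse first hitting times.
	For a vector field which is $C^1(B)$-close to \eqref{eq:ODE}, the maps $\Phi$ and $\Xi$ are therefore defined and continuous on $\Sigma_+\cup\Sigma_-$, and uniformly close to the unperturbed ones.
	By \eqref{eq:land} and compactness, the perturbed map $\Phi$ sends the compact set
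	\begin{align*}
		\Omega_\pm=\{P\in\Sigma_+\cup\Sigma_-:\ 1\leq\pm\Xi(P)\leq Q_2+1-Q_1\}
	\end{align*}
	into $\Sigma_\pm$.
	By \eqref{eq:early} and the intermediate value theorem, every crossing path contains a subpath in $\Omega_+$ and a subpath in $\Omega_-$ whose images are again crossing paths.

	Iterating this and using compactness, we see that every sequence in $\{+,-\}^\Z$ is the itinerary of a complete $\Phi$-orbit in $\Omega_+\cup\Omega_-$.
	The points on such orbits form a compact set.
	On it the flow is transverse to $\Sigma_\pm$, and $\Phi$ is the first return map, because between two returns the orbit has $|\xi|>1/2$, then $s>-Q_1$, and then $|\xi|<1/2$.
	As $\Sigma_+$ and $\Sigma_-$ are disjoint, the itinerary map is continuous.
	The return times lie between $1$ and a fixed number $\tau_{\max}$, so the entropy of the flow is at least $(\log2)/\tau_{\max}$.
\end{proof}

\subsection{Proof of the main results}

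\begin{proof}[Proof of Theorem \ref{thm:chaos}]
	We use the base point (a).
	By Lemma \ref{lem:triple}(ii), for small $\delta$ there is a point $\fp_\delta=(\kappa_\delta,\rho_\delta,a_\delta)=\fp_*+\cO(\delta)$ with
	\begin{align*}
		\st^0=-2\delta,\qquad \sd^0=0,\qquad \sn^0=-\frac{\delta^3}{a_*|b_1^*|}.
	\end{align*}
	For $\fp=\fp_\delta$ and $N\to\infty$, \eqref{eq:conv} and $\se=a\sn^0+o(1)$ give
	\begin{align*}
		(\gamma,\lambda,\alpha,\mu)=(0,2,0,1)+\cO(\delta)+o(1).
	\end{align*}
	Moreover, $\|\cE\|_\cY\leq C_0\delta^3$ for large $N$, with $C_0$ independent of $\delta$.
	We first fix $\delta$ small.
	Then we choose small open intervals $I\ni\kappa_\delta$ and $I'\ni\rho_\delta$, and finally a large $N_0$.
	By Lemma \ref{lem:NF}, this can be done in such a way that the reduced vector field lies in the neighbourhood of Lemma \ref{lem:horseshoe} for all $\kappa\in I$, $\rho\in I'$, $a=a_\delta$ and $N\geq N_0$.

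	By Theorem \ref{thm:CM}, the horseshoe lifts to \eqref{eq:sys}.
	Since $\tau=\delta\eps^2t$ and $\eps^2\asymp r$, its return times are $\asymp1/r$ and its entropy is at least $cr$.
	Its elements are $u=\Theta(a_\delta e_3^0+Z)$ with $\|Z\|_\cX\leq C\delta^{3/2}$.
	Hence $\|u\|_{L^\infty}\asymp\eps^{3/2}\asymp r^{3/4}$.

	Now let $r>0$ be small, and let $N$ be an integer closest to $\sqrt{\rho_\delta/r}$.
	Then $N\geq N_0$ and $\rho=r(N+\kappa)^2\in I'$ for all $\kappa\in I$.
	By \eqref{eq:param}, the horseshoe exists for all $L$ in the interval $\pi(N+I)$, and these values are $\asymp r^{-1/2}$.
	Since $H_L\subset H_{nL}$, it also exists for $L\in n\pi(N+I)$ and all integers $n\geq1$.
	Consecutive intervals of this form overlap as soon as $n|I|>N+\sup I$.
	They therefore cover all $L\geq CN^2$, and $N^2\asymp1/r$.
\end{proof}

For the second theorem we recall that a flow in $\R^3$ has a \emph{Lorenz attractor} in the sense of Afraimovich, Bykov and Shilnikov if it has a bounded absorbing region with a saddle and a cross-section whose return map satisfies the cone conditions of \cite{ABS82}, see also \cite[Section 2]{OT17}.
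The maximal invariant set in this region is compact and asymptotically stable, has positive entropy, and contains no stable periodic orbit.
We use the following result.

\begin{theorem}[\cite{CTZ18}, with \cite{ABS82}]\label{thm:CTZ}
	There exist $\alpha_0,\lambda_0>0$ such that \eqref{eq:NF} with $(\gamma,\lambda,\alpha,\mu)=(1,\lambda_0,\alpha_0,0)$ has a Lorenz attractor.
	The same holds for all vector fields which are sufficiently $C^\ell$-close to this one on a large ball, where $\ell$ is a fixed integer.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:attractor}]
	We use the base point (b).
	For fixed $N$, the free parameters $(\kappa,a)$ vary in a small closed disc around $(\kappa_*,a_*)$.
	They determine $\eps$, $L$ and $r=r(\eps^{3/2}a,N\eps)$.
	The map $(\kappa,a)\mapsto(\st,\sd)$ is continuous.
	Indeed, after rescaling to a fixed period, $\cA$ is similar to an elliptic operator with compact resolvent whose coefficients depend continuously on $(\kappa,a)$.
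	By \eqref{eq:conv}, this map converges uniformly to $(\st^0,\sd^0)(\kappa,D\kappa^2,a)$.
	By Lemma \ref{lem:triple}(ii), the limit is a local diffeomorphism which vanishes at $(\kappa_*,a_*)$.

	We set $\delta=2ga_*^2/(\alpha_0N)>0$.
	By the homotopy invariance of the Brouwer degree, for large $N$ the equations
	\begin{align*}
		\st=-\lambda_0\delta,\qquad \sd=-\delta^2
	\end{align*}
	have solutions $(\kappa_N,a_N)$ which converge to $(\kappa_*,a_*)$.
	Lemma \ref{lem:rolls} gives $\sn=-2ga_N^2\eps(1+o(1))=-\alpha_0\delta(1+o(1))$, and $\se=0$.
	By Lemma \ref{lem:NF}, the reduced vector fields converge in $C^\ell$ on every ball to the one in Theorem \ref{thm:CTZ}.
	They thus have Lorenz attractors for large $N$.
	Since $\sigma<2D$, Theorem \ref{thm:CM} yields the statements on stability.

	The corresponding parameters are $L_N=\pi(N+\kappa_N)$ and $r_N=\pi^2L_N^{-2}(\rho_*+o(1))$, where $\rho_*=(D+2\sigma)/4$.
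	Because $\partial_\beta r\neq0$, the pair $(\kappa,a)$ is a continuous function of $(r,L)$ near $(r_N,L_N)$.
	Hence so are $\gamma,\lambda,\alpha$, with $\delta$ kept fixed.
	The error bound in Lemma \ref{lem:NF} is uniform, so the conclusion holds in a neighbourhood of $(r_N,L_N)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We close with two questions which our method leaves open.

\paragraph{Extensive chaos.}
The simulations in \cite{XTGT00} indicate that the entropy of \eqref{eq:Nik} is proportional to the length of the domain.
Our solutions on long domains are periodic repetitions of a cell of length $\cO(r^{-1/2})$, so our lower bound does not grow with $L$.
An extensive bound would require distant cells to follow different itineraries, as in \cite{TZ10}.
The obstacle is that neither the ground state nor the periodic patterns provide a stable background which separates the cells.

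\paragraph{Attraction.}
The horseshoes of Theorem \ref{thm:chaos} exist for all small $r$, but we do not claim that they attract.
The attractors of Theorem \ref{thm:attractor} are obtained only in narrow parameter windows, and they evolve on the longer time scale $r^{-3/2}$.
It is open whether a chaotic attractor exists for every small $r$.
If the reflection symmetry is not imposed, the variables $\xi$ and $\eta$ become complex and neutral phase directions appear.
The invariant sets constructed here remain invariant, but their stability requires a separate analysis.

\appendix
\section{Calculation of eigenvalues and coefficients}

\subsection{Proof of Lemma \ref{lem:triple}}\label{app:eig}

Let $\rho=D\kappa^2$, that is, $\sn^0=0$.
Then $\rho_m=Dm(2\kappa-m)$, and expanding the determinant gives
\begin{align*}
	p_m(z)=\det(z-\bM_m)=(z+\sigma m^2)\big(z^2+2Dm^2z+D^2m^2(m^2-4\kappa^2)\big)+4c_1c_2D\kappa a^2m^2 .
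\end{align*}
Cubic dispersion relations of this type appear in \cite{TV96,MC00b}.
By \eqref{eq:pstar} we have $D(4\kappa_*^2-1)=2\sigma$ and $2c_1c_2\kappa_*a_*^2=\sigma^2$.
At $\fp_*$ we therefore obtain $p_m=z^3+h_2z^2+h_1z+h_0$ with
\begin{align*}
	h_2=(\sigma+2D)m^2,\qquad h_1=D(2\sigma+D)m^2(m^2-1),\qquad h_0=\sigma Dm^2(m^2-1)(Dm^2-2\sigma).
\end{align*}
In particular, $p_1=z^2(z+\sigma+2D)$.
Since $\rho_1\rho_{-1}=-2\sigma D\neq0$, the kernel of $\bM_1$ is one-dimensional and is spanned by
\begin{align*}
	e_1^0=\Big(\frac{c_1a_*}{\rho_1},\,-\frac{c_1a_*}{\rho_{-1}},\,1\Big).
\end{align*}
For $m\geq2$ we have $h_0\neq0$ by (H4), and
\begin{align*}
	h_2h_1-h_0=Dm^2(m^2-1)\big[\big((\sigma+2D)(2\sigma+D)-\sigma D\big)m^2+2\sigma^2\big]>0 .
\end{align*}
This excludes roots on the imaginary axis.
If $\sigma<2D$, then $h_0>0$ for all $m\geq2$, and the Routh-Hurwitz criterion gives stability.
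This proves (i).

For (ii) it suffices to work on the surface $\sn^0=0$, since $\partial_\rho\sn^0=1$.
We write $p_1=(z+\omega)(z^2-\st^0z+\sd^0)$.
The coefficients of $z$ and $1$ are
\begin{align*}
	\sd^0-\omega\st^0=2\sigma D+D^2(1-4\kappa^2),\qquad \omega\sd^0=\sigma D^2(1-4\kappa^2)+4c_1c_2D\kappa a^2 .
\end{align*}
At $\fp_*$ the Jacobian of the right-hand sides with respect to $(\kappa,a)$ is triangular and invertible.
Since $\st^0=\sd^0=0$ and $\omega=\sigma+2D\neq0$ there, the same is true of the invertibility of the Jacobian of $(\st^0,\sd^0)$.

For (iii) we note that $2B^0(e_1^0,e_3^0)=(\partial_a\bM_1)e_1^0$.
In the basis consisting of $e_1^0$, $e_2^0$ and the eigenvector for $-\omega$, the only nonzero cofactor of $-\bM_1$ belongs to the entry $(2,1)$ and equals $\omega$.
Hence $\partial_ap_1(0)=-\omega b_1^*$.
On the other hand, $\partial_ap_1(0)=8c_1c_2D\kappa_*a_*=4\sigma^2D/a_*$.
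Finally, \eqref{eq:MC} gives
\begin{align*}
	b_2^*=-c_1U_1(A_{-1}-A_1)=c_1^2a_*\frac{\rho_1+\rho_{-1}}{\rho_1\rho_{-1}}=c_1^2a_*\frac{-2D}{-2\sigma D}=\frac{c_1^2a_*}{\sigma}.
\end{align*}

\subsection{Examples}\label{app:examples}

For \eqref{eq:Nik} we take $q=2$, $\Lambda=\partial_x^2(1+\partial_x^2)^2$, $S=-1$, $\psi=1$ and $G=-u^2/2$.
The symbol is $k^2(r-(1-k^2)^2)$, so $\sigma=1$ and $D=4$.
With $\varphi_0=1$, $\varphi_1=i$ and $2\cN^{(2)}(u,v)=-\partial_x(uv)$ we read off $c_1=c_2=1$.
A mode $Ae^{ix}$ generates the second harmonic $-iA^2e^{2ix}/36$, which contributes $-|A|^2A/36$ to the equation for $A$.
Thus $g=1/36$.

A second example is the Swift-Hohenberg equation coupled to a conserved momentum,
\begin{align*}
	\partial_tu=-(1+\partial_x^2)^2u+ru-v\partial_xu-u^3,\qquad \partial_tv=\partial_x^2v-\partial_x\big(\tfrac12v^2+\Gamma u^2\big).
\end{align*}
Here $q=1$, $S=\operatorname{diag}(1,-1)$, $D=4$, $\sigma=c_1=1$ and $c_2=2\Gamma$.
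The second harmonic of $v$ is $-i\Gamma A^2e^{2ix}/2$, which gives $g=3-\Gamma/2$.
Hence Theorem \ref{thm:chaos} applies for all $\Gamma\neq0$, and Theorem \ref{thm:attractor} applies if in addition $\Gamma<6$.

\begin{thebibliography}{XTGT00}

\bibitem[ABS82]{ABS82}
V.~S. Afraimovich, V.~V. Bykov, and L.~P. Shilnikov.
On attracting structurally unstable limit sets of Lorenz attractor type.
{\em Trudy Moskov. Mat. Obshch.}, 44:150--212, 1982.

\bibitem[BN93]{BN93}
I.~A. Beresnev and V.~N. Nikolaevskiy.
A model for nonlinear seismic waves in a medium with instability.
{\em Physica D}, 66:1--6, 1993.

\bibitem[CF85]{CF85}
P.~Coullet and S.~Fauve.
Propagative phase dynamics for systems with Galilean invariance.
{\em Physical Review Letters}, 55:2857--2859, 1985.

\bibitem[CTZ18]{CTZ18}
M.~J. Capi\'nski, D.~Turaev, and P.~Zgliczy\'nski.
Computer assisted proof of the existence of the Lorenz attractor in the Shimizu-Morioka system.
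{\em Nonlinearity}, 31:5410--5440, 2018.

\bibitem[EW91]{EW91}
J.-P. Eckmann and C.~E. Wayne.
Propagating fronts and the center manifold theorem.
{\em Communications in Mathematical Physics}, 136:285--307, 1991.

\bibitem[HCS99]{HS99}
M.~H\u{a}r\u{a}gu\c{s}-Courcelle and G.~Schneider.
Bifurcating fronts for the Taylor-Couette problem in infinite cylinders.
{\em Zeitschrift f\"ur angewandte Mathematik und Physik}, 50:120--151, 1999.

\bibitem[HI11]{HI11}
M.~Haragus and G.~Iooss.
{\em Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems}.
Springer, 2011.

\bibitem[Hil20]{Hil20}
B.~Hilder.
Modulating traveling fronts for the Swift-Hohenberg equation in the case of an additional conservation law.
{\em Journal of Differential Equations}, 269:4353--4380, 2020. arXiv:1811.12178.

\bibitem[HP90]{HP90}
D.~W. Hughes and M.~R.~E. Proctor.
A low-order model of the shear instability of convection: chaos and the effect of noise.
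{\em Nonlinearity}, 3:127--153, 1990.

\bibitem[KR04]{KR04}
H.~Kokubu and R.~Roussarie.
Existence of a singularly degenerate heteroclinic cycle in the Lorenz system and its dynamical consequences: Part I.
{\em Journal of Dynamics and Differential Equations}, 16:513--557, 2004.

\bibitem[KY01]{KY01}
J.~Kennedy and J.~A. Yorke.
Topological horseshoes.
{\em Transactions of the American Mathematical Society}, 353:2513--2530, 2001.

\bibitem[MC00a]{MC00a}
P.~C. Matthews and S.~M. Cox.
Pattern formation with a conservation law.
{\em Nonlinearity}, 13:1293--1320, 2000.

\bibitem[MC00b]{MC00b}
P.~C. Matthews and S.~M. Cox.
One-dimensional pattern formation with Galilean invariance near a stationary bifurcation.
{\em Physical Review E}, 62:R1473--R1476, 2000.

\bibitem[NH05]{NH05}
H.~K. Nguyen and A.~J. Homburg.
Resonant heteroclinic cycles and singular hyperbolic attractors in models for skewed varicose instability.
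{\em Nonlinearity}, 18:155--173, 2005.

\bibitem[NS26]{NS26}
The Navier-Stokes equations are chaotic.
Preprint, arXiv:2612.09214, 2026.

\bibitem[OT17]{OT17}
I.~I. Ovsyannikov and D.~V. Turaev.
Analytic proof of the existence of the Lorenz attractor in the extended Lorenz model.
{\em Nonlinearity}, 30:115--137, 2017.

\bibitem[SST93]{SST93}
A.~L. Shil'nikov, L.~P. Shil'nikov, and D.~V. Turaev.
Normal forms and Lorenz attractors.
{\em International Journal of Bifurcation and Chaos}, 3:1123--1139, 1993.

\bibitem[Tan05]{Tan05}
D.~Tanaka.
Bifurcation scenario to Nikolaevskii turbulence in small systems.
{\em Journal of the Physical Society of Japan}, 74:2223--2225, 2005.

\bibitem[TT96]{TT96}
M.~I. Tribelsky and K.~Tsuboi.
New scenario for transition to turbulence?
{\em Physical Review Letters}, 76:1631--1634, 1996.

\bibitem[TV96]{TV96}
M.~I. Tribelsky and M.~G. Velarde.
Short-wavelength instability in systems with slow long-wavelength dynamics.
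{\em Physical Review E}, 54:4973--4981, 1996.

\bibitem[TZ10]{TZ10}
D.~Turaev and S.~Zelik.
Analytical proof of space-time chaos in Ginzburg-Landau equations.
{\em Discrete and Continuous Dynamical Systems}, 28:1713--1751, 2010.

\bibitem[Vak19]{Vak19}
S.~Vakulenko.
Strange attractors for Overbeck-Boussinesq model.
arXiv:1901.01254, 2019.

\bibitem[VI92]{VI92}
A.~Vanderbauwhede and G.~Iooss.
Center manifold theory in infinite dimensions.
{\em Dynamics Reported (New Series)}, 1:125--163, 1992.

\bibitem[WP09]{WP09}
R.~W. Wittenberg and K.-F. Poon.
Anomalous scaling on a spatiotemporally chaotic attractor.
{\em Physical Review E}, 79:056225, 2009.

\bibitem[WZ20]{WZ20}
D.~Wilczak and P.~Zgliczy\'nski.
A geometric method for infinite-dimensional chaos: symbolic dynamics for the Kuramoto-Sivashinsky PDE on the line.
{\em Journal of Differential Equations}, 269:8509--8548, 2020.

\bibitem[XTGT00]{XTGT00}
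H.-W. Xi, R.~Toral, J.~D. Gunton, and M.~I. Tribelsky.
Extensive chaos in the Nikolaevskii model.
{\em Physical Review E}, 62:R17--R20, 2000.

\end{thebibliography}

\end{document}
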